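\documentclass[preprint,11pt,a4paper]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{hyperref}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\odiam}{\overrightarrow{\operatorname{diam}}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\UU}{\mathcal U}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\theoremstyle{plain}

\begin{document}

\begin{frontmatter}

\title{The exact maximum oriented diameter of graphs of large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denote by $f(d)$ the largest oriented diameter of a connected bridgeless graph of diameter $d$. A construction of Chv\'atal and Thomassen (1978) gives $f(d)\ge\lceil d^2/2\rceil+d$, and the best upper bound so far, due to Ai et al.\ (2026), exceeds this by $18$. We prove that $f(d)=\lceil d^2/2\rceil+d$ for every $d\ge4000$. We also show that a graph falls short of this value by at least $d/2-O(1)$, unless it has a vertex of eccentricity $d/2$ or two adjacent vertices of eccentricity $(d+1)/2$.

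The proof grows a strongly oriented subgraph one layer at a time. Its main tool is that each layer can also be made to meet all edges of a prescribed cut, at almost no extra cost.
\end{abstract}

\begin{keyword}
Strong orientation\sep Oriented diameter\sep Diameter\sep Radius
\end{keyword}

\end{frontmatter}

\section{Introduction}

Graphs in this paper are finite and loopless, and may have parallel edges. The \emph{eccentricity} of a vertex of a connected graph is its largest distance to a vertex. The largest and smallest eccentricities are the \emph{diameter} and the \emph{radius} of the graph. An orientation is \emph{strong} if it has a directed path from each vertex to every other, and its \emph{directed diameter} is then the largest directed distance. By a theorem of Robbins~\cite{Robbins1939}, the connected graphs with a strong orientation are exactly the \emph{bridgeless} ones, that is, those which stay connected when any one edge is deleted. For such a graph $G$, the \emph{oriented diameter} $\odiam(G)$ is the least directed diameter of a strong orientation of $G$.

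Chv\'atal and Thomassen~\cite{ChvatalThomassen1978} were the first to bound the oriented diameter in terms of the diameter. Write
\[
f(d)=\max\{\odiam(G): G\text{ is connected and bridgeless and has diameter }d\},
\qquad g(d)=\left\lceil\frac{d^2}{2}\right\rceil+d .
\]
They showed that $g(d)\le f(d)\le2d^2+2d$. Their example for odd $d$ was repaired by Kwok, Liu and West~\cite{KwokLiuWest2010}. A full proof of the lower bound for both parities, using simple graphs, can be found in~\cite[Section~4]{AiFengLeiRen2026}.

The leading coefficient of the upper bound was lowered to $1.373$ by Babu, Benson, Rajendraprasad and Vaka~\cite{BabuEtAl2021}, and to $1$ by Ai, Lei and Ren~\cite{AiLeiRen2026}. The correct coefficient was obtained by Chen, Lin, Wang and Zheng~\cite{ChenLinWangZheng2026}, who proved $f(d)\le\lceil d^2/2\rceil+6d$, and by Ai, Feng, Lei and Ren~\cite{AiFengLeiRen2026}, who proved $f(d)\le d^2/2+7d$. In a joint paper~\cite{AiEtAl2026}, these eight authors then found the linear term as well. They proved that, for simple graphs,
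\begin{equation}\label{eq:known}
g(d)\le f(d)\le g(d)+18 .
\end{equation}

Exact values have been known only for $d\le3$. We have $f(2)=6$ by~\cite{ChvatalThomassen1978}, and $f(3)=9$ by Kwok, Liu and West~\cite{KwokLiuWest2010} and Wang and Chen~\cite{WangChen2022}. Both values are larger than $g(d)$. For the next case, Feng, Lei, Lian and Ren~\cite{FengEtAl2026} proved $f(4)\le16$, while $g(4)=12$. For bounds in terms of the minimum degree or of domination parameters, see~\cite{AiChenFeng2026,DankelmannEtAl2024,WangChen2025} and the references there.

We determine $f(d)$ for all but finitely many $d$.

\begin{theorem}\label{thm:main}
Every connected bridgeless graph $G$ of diameter $d\ge4000$ satisfies $\odiam(G)\le g(d)$. Hence
\[
f(d)=\left\lceil\frac{d^2}{2}\right\rceil+d\qquad\text{for all }d\ge4000 .
\]
\end{theorem}

The value is the same whether or not parallel edges are allowed. The cases $d=2,3$ show that some lower bound on $d$ is needed. We have not optimized the number $4000$, but our argument does not reach small diameters. Whether $f(d)=g(d)$ for $4\le d<4000$ remains open, and we do not improve~\eqref{eq:known} in that range.

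The proof also restricts the graphs that come close to the maximum. Call a graph of diameter $d$ \emph{centered} if either $d$ is even and some vertex has eccentricity $d/2$, or $d$ is odd and some edge lying in no triangle has both ends of eccentricity $(d+1)/2$.

\begin{theorem}\label{thm:stability}
If a connected bridgeless graph $G$ of diameter $d\ge4000$ is not centered, then
\[
\odiam(G)\le g(d)-\left\lfloor\frac d2\right\rfloor+1700 .
\]
\end{theorem}

As in~\cite{BabuEtAl2021,ChenLinWangZheng2026,AiFengLeiRen2026,AiEtAl2026}, we construct a strongly oriented subgraph that is close to every vertex, and complete its orientation by the layer-by-layer method of~\cite{ChvatalThomassen1978}. Put $r=\lfloor d/2\rfloor$. Each of the first few layers normally adds about $2r$ to the distances from the subgraph, and about $2r$ to the distances towards it. If the radius is at least $r+21$, we start from the central subgraph of~\cite{ChenLinWangZheng2026} and add eight layers for a total of only $5r$ in one of these two directions. The saving pays for the central subgraph. If the radius is at most $r+20$, we find a vertex, an edge or a subgraph of bounded radius such that every vertex is within distance $r$ of it or of a distant edge in one of two cuts. Four carefully chosen layers deal with the vertices near the cuts. Two tight cases remain, a vertex for even $d$ and an edge for odd $d$. In these cases a vertex witnessing that $G$ is not centered gives the required saving.

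Several ingredients have close relatives in earlier work. Directing the branches of a shortest-path tree according to a labeling, with different bounds in the two directions, is used in~\cite{AiFengLeiRen2026,AiEtAl2026}. The division into three parts in Lemma~\ref{lem:center} is akin to the central bag and its three labels in~\cite{AiFengLeiRen2026}. Unions of directed cycles through one edge, with which Lemmas~\ref{lem:centered} and~\ref{lem:distant} begin, appear in~\cite{BabuEtAl2021,WangChen2022,AiEtAl2026}.

We use the following notation. Throughout, $G$ is a connected bridgeless graph of diameter $d$, and $r=\lfloor d/2\rfloor$. Thus
\[
g(2r)=2r(r+1),\qquad g(2r+1)=2(r+1)^2 .
\]
A \emph{core} is a nonempty subgraph $H$ of $G$ together with a strong orientation; a single vertex is a core. We write $\dist_H$ and $\diam(H)$ for directed distance and directed diameter in $H$. Without a subscript, $\dist$ is the undirected distance in $G$, and $\dist(x,H)$ is the distance from $x$ to $V(H)$. A core \emph{extends} $H$ if it contains all vertices and arcs of $H$. For $X\subseteq V(G)$, let $\cut(X)$ be the set of edges of $G$ with exactly one end in $X$. A \emph{block} is a maximal connected subgraph with no cut vertex of its own. A block with at least one edge is either a single bridge or bridgeless.

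Section~\ref{sec:extend} gives the extension lemmas and treats centered graphs. Section~\ref{sec:large} treats graphs of large radius. Sections~\ref{sec:small} and~\ref{sec:distant} develop the tools for graphs of small radius, and Section~\ref{sec:proof} proves the two theorems.

\section{Cores and their extensions}\label{sec:extend}

This section describes how to add one layer to a core. Lemma~\ref{lem:directed} controls where the new paths start and end, and Lemma~\ref{lem:cut} makes the new core meet a prescribed cut. Both follow from Lemma~\ref{lem:ears}.

Let $H$ be a core. An \emph{$H$-forest} is a spanning forest $F$ of $G$ in which each component contains exactly one vertex of $H$, called its \emph{root}. The \emph{depth} of a vertex is the length of its $F$-path to the root. A \emph{branch} is a component of $F-V(H)$. Its \emph{top} is its vertex of depth one, and its \emph{stem} is the edge of $F$ joining the top to the root. A \emph{link} of a branch $B$ is an edge outside $F$ with exactly one end in $B$. Every branch has a link, since its stem is not a bridge.

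For a link $xy$, the \emph{ear} $E(x,y)$ follows $F$ from the root of $x$ to $x$, traverses $xy$, and follows $F$ from $y$ to the root of $y$. It is a path or a cycle that meets $H$ only in its ends, and we direct it in this order. Suppose that each branch is labeled \emph{down} or \emph{up}. Take any set of ears $E(x,y)$ such that $x$ lies in $H$ or in a down branch, and $y$ lies in $H$ or in an up branch. These ears agree on common edges, because the direction of each edge is determined by the label of a branch containing one of its ends. Adding them to $H$ therefore gives a core extending $H$.

\begin{lemma}\label{lem:ears}
Let $H$ be a core with $V(H)=S^+\cup S^-$, and let $F$ be an $H$-forest. By adding ears directed from $S^+$ to $S^-$, we can extend $H$ to a core $H'$ that contains the stem of every branch with root in $S^+\cap S^-$.

Moreover, if $S^+=S^-=V(H)$ and $\mathcal B$ is any family of branches, then $H'$ can be chosen to contain every edge joining a branch in $\mathcal B$ to a branch not in $\mathcal B$.
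\end{lemma}

\begin{proof}
Label the vertices of $S^+$ down and the other vertices of $H$ up. Label a branch down if its root is in $S^+\setminus S^-$, and up if its root is in $S^-\setminus S^+$. Label the remaining branches arbitrarily; for the second assertion, label exactly the members of $\mathcal B$ down. Each vertex of a branch has the label of that branch. Call a link \emph{good} if its ends have different labels.

If a branch with root in $S^+\cap S^-$ has no good link, change its label. All its links become good, and every link that was good stays good. So after finitely many changes, every branch with root in $S^+\cap S^-$ has a good link. Now add $E(x,y)$ for every good link $xy$ with $x$ down and $y$ up. Each of these ears starts in $S^+$ and ends in $S^-$. Together they contain the stem of every branch with a good link, and every link that was good initially.
\end{proof}

\begin{lemma}\label{lem:directed}
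Let $H$ be a core with $V(H)=S^+\cup S^-$, and suppose that every vertex is within distance $h$ of $H$. Then $H$ extends to a core that contains all neighbors of $S^+\cap S^-$, and in which every new vertex is reached from $S^+$ within $2h$ steps and reaches $S^-$ within $2h$ steps.
\end{lemma}

\begin{proof}
Join each vertex outside $H$ to a neighbor that is closer to $H$, choosing this neighbor in $S^+\cap S^-$ when possible. Apply Lemma~\ref{lem:ears} to the resulting $H$-forest. Every new vertex is an internal vertex of an ear from $S^+$ to $S^-$ of length at most $2h+1$.
\end{proof}

The next lemma is a form of the radius theorem of Chv\'atal and Thomassen~\cite{ChvatalThomassen1978}; see also~\cite{DankelmannEtAl2024,AiFengLeiRen2026}.

\begin{lemma}\label{lem:radius}
If every vertex of $G$ is within distance $s$ of a core $H$, then $\odiam(G)\le\diam(H)+2s(s+1)$.
\end{lemma}

\begin{proof}
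Apply Lemma~\ref{lem:directed} with $h=s,s-1,\ldots,1$, each time taking both $S^+$ and $S^-$ to be the vertex set of the current core. The step with parameter $h$ increases the directed diameter by at most $4h$. The last core contains all vertices, and we orient the remaining edges arbitrarily.
\end{proof}

The two \emph{sides} of a set $X\subseteq V(G)$ are $X$ and $V(G)\setminus X$. We call $X$ \emph{$h$-admissible} for a core $H$ if every vertex $x$ outside $H$ has a path to $H$ of length at most $h$ whose vertices, except possibly the last, lie on the same side as $x$. Such a set is also $h$-admissible for every core extending $H$.

\begin{lemma}\label{lem:cut}
If $X$ is $h$-admissible for a core $H$, then $H$ extends to a core $H'$ with $\diam(H')\le\diam(H)+4h$ that contains all neighbors of $H$ and an end of every edge of $\cut(X)$. In particular, $\dist(x,H')\le\dist(x,H)-1$ for every vertex $x$ outside $H$.
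\end{lemma}

\begin{proof}
For each $x$ outside $H$, take a shortest path as in the definition of admissibility, and select its first edge. The selected edges form an $H$-forest with all depths at most $h$. Each branch lies on one side of $X$, and each neighbor of $H$ outside $H$ is a top. Apply Lemma~\ref{lem:ears} with $S^+=S^-=V(H)$ and with $\mathcal B$ the family of branches contained in $X$. An edge of $\cut(X)$ either has an end in $H$, or joins a branch in $\mathcal B$ to a branch not in $\mathcal B$. The diameter bound holds because every ear has length at most $2h+1$.
\end{proof}

We can already prove the exact bound for centered graphs. For odd $d$, the case in which every vertex is within distance $r$ of an end of the edge is covered by~\cite[Lemma~2.4]{AiEtAl2026}. Here we must also allow vertices at distance $r+1$ from both ends.

\begin{lemma}\label{lem:centered}
If $d\ge4$ and $G$ is centered, then $\odiam(G)\le g(d)$.
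\end{lemma}

\begin{proof}
If $d=2r$, apply Lemma~\ref{lem:radius} to a vertex of eccentricity $r$. So let $d=2r+1$, and let $e=uv$ be an edge in no triangle whose ends have eccentricity $r+1$. Put $Y=\{y:\dist(y,v)<\dist(y,u)\}$ and $X=V(G)\setminus Y$. A shortest path from a vertex of $X$ to $u$ stays in $X$ and has length at most $r+1$. A shortest path from a vertex of $Y$ to $v$ stays in $Y$ and has length at most $r$. Fix shortest-path trees of $G[X]$ and $G[Y]$ rooted at $u$ and $v$, respectively.

For each edge $yx\ne e$ with $y\in Y$ and $x\in X$, take the directed cycle formed by $(u,v)$, the tree path from $v$ to $y$, the arc $(y,x)$, and the tree path from $x$ to $u$. It has length at most $2r+3$. There is at least one such cycle, because $e$ is not a bridge. The cycles agree on common edges, so their union is a core $H$ containing $\cut(X)$.

Let $S^+=(V(H)\cap Y)\cup\{u\}$ and $S^-=(V(H)\cap X)\cup\{v\}$. Then
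\begin{equation}\label{eq:centered}
\dist_H(q,p)\le2r+2\qquad(q\in S^-,\ p\in S^+).
\end{equation}
Indeed, for $(q,p)=(v,u)$ we follow one of the cycles, and for every other pair the tree paths and the arc $(u,v)$ suffice. Also, along one of the cycles, every vertex of $H$ is reached from $S^+$ and reaches $S^-$ within $r+2\le2r$ steps.

We claim that every vertex $x$ is within distance $r$ of $\{u,v\}$ or within distance $r-1$ of $H$. Suppose that $\dist(x,u)=\dist(x,v)=r+1$, so that $x\in X$. Let $w$ precede $v$ on a shortest $x$--$v$ path. Then $w\ne u$, and $w$ is not adjacent to $u$ since $e$ lies in no triangle. Hence $w\in Y$. The $x$--$w$ subpath has length $r$ and contains an edge of $\cut(X)$, and so $\dist(x,H)\le r-1$.

Apply Lemma~\ref{lem:directed} with $h=r$. The new core $H'$ contains all neighbors of $u$ and $v$, so every vertex is within distance $r-1$ of $H'$. By~\eqref{eq:centered}, $\diam(H')\le2r+(2r+2)+2r$. Lemma~\ref{lem:radius} gives $\odiam(G)\le6r+2+2(r-1)r=2(r+1)^2$.
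\end{proof}

\section{Graphs of large radius}\label{sec:large}

From now on $d\ge4000$, so $r\ge2000$. This section proves the following bound.

\begin{lemma}\label{lem:large}
If $G$ has radius at least $r+21$, then $\odiam(G)\le g(d)-r+56$.
\end{lemma}

We start from the central subgraph of Chen, Lin, Wang and Zheng. This is the only result that our upper bound uses without proof.

\begin{theorem}[{\cite[Lemmas~2.1 and~3.1]{ChenLinWangZheng2026}}]\label{thm:core}
Every connected bridgeless graph of diameter $d\ge1$ has a core $H$ with $\diam(H)\le5d$ such that every vertex is within distance $\lfloor d/2\rfloor$ of $H$.
\end{theorem}

We add eight layers to this core, but we stop working inside a branch as soon as it is labeled up. This keeps the distances from the core small. The branches set aside in this way are then all handled in a single step.

\begin{proof}[Proof of Lemma~\ref{lem:large}]
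Let $H_0$ be the core given by Theorem~\ref{thm:core}, and put $\lambda(x)=\dist(x,H_0)\le r$. Fix an $H_0$-forest $F$ in which every vertex $x$ has depth $\lambda(x)$. Ancestors are taken in $F$. If a core $H$ extends $H_0$ and contains all ancestors of its vertices, then deleting from $F$ the edges with both ends in $H$ gives an $H$-forest. We call its branches the branches of $H$. Put
\[
b_i=\sum_{j=0}^{i-1}2(r-j),\qquad\text{so that}\quad b_6=12r-30\quad\text{and}\quad b_8=16r-56 .
\]

We construct cores $H_1,\ldots,H_8$, each obtained from the previous one by adding ears of this forest, so each contains all ancestors of its vertices. We also construct families $\UU_1,\ldots,\UU_8$, where $\UU_i$ consists of branches of $H_{i-1}$. A branch of $H_i$ is \emph{active} if it is contained in no member of $\UU_1\cup\cdots\cup\UU_i$; it is then disjoint from all these members.

\begin{claim}\label{clm:layers}
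The cores and families can be chosen so that the following hold for $0\le i\le8$.

(1) Every $x\in V(H_i)$ satisfies $\dist_{H_i}(V(H_0),x)\le2r$ and $\dist_{H_i}(x,V(H_0))\le b_i$.

(2) If $u$ is the root of an active branch of $H_i$, then $\lambda(u)\ge i$, and the $F$-path from $H_0$ to $u$ is a directed path of $H_i$.

(3) If $i\ge1$ and $U\in\UU_i$, then the top $v$ of $U$ has $\lambda(v)\ge i$, every edge of $\cut(V(U))$ belongs to $H_i$, and every vertex $x$ of $U$ in $H_i$ satisfies $\dist_{H_i}(x,V(H_0))\le\lambda(x)+b_{i-1}$.
\end{claim}

\begin{proof}
The statements hold for $i=0$. Suppose that $H_i$ has been constructed, where $i<8$. By (3) for the families chosen so far, a link of an active branch has its other end in $H_i$ or in another active branch. Let $\UU_{i+1}$ be a maximal family of active branches such that no member has a link to $H_i$ or to another member. Label its members up and all other branches down. Obtain $H_{i+1}$ by adding $E(x,y)$ for every link $xy$ such that $x$ is in an active down branch and $y$ is in $H_i$ or in an up branch.

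Every link of an up branch is used, and hence so is its stem. A new vertex of an up branch reaches $H_i$ along $F$. Together with (1) and (2) for $i$, this proves (3) for $i+1$.

By the maximality of $\UU_{i+1}$, every active down branch $B$ of $H_i$ has a used link, so its top belongs to $H_{i+1}$. An active branch of $H_{i+1}$ lies in such a branch $B$. Its root therefore lies in $B$, on the descending part of an added ear. This proves (2) for $i+1$.

Finally, let $w$ be a new vertex on an added ear $E(x,y)$. By (2), the $F$-path from $H_0$ to $x$ is directed. Since $\lambda(w)\ge1$, the vertex $w$ is reached from $H_0$ within $\lambda(x)+\lambda(y)\le2r$ steps. Again by (2), the ear has length at most $2(r-i)+1$. So $w$ reaches $H_0$ within $2(r-i)+b_i=b_{i+1}$ steps. This proves (1) for $i+1$.
\end{proof}

Call a vertex $x$ \emph{deep} if $\dist(x,H_8)\ge r-7$. Let $w(x)$ be the ancestor of a deep vertex $x$ with $\lambda(w(x))=8$, and let $G_8$ be the subgraph of $G$ induced by $\{y:\lambda(y)\ge8\}$.

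\begin{claim}\label{clm:deep}
If $x$ is deep, then $w(x)$ lies outside $H_8$ and in a member of $\UU_1\cup\cdots\cup\UU_7$. Moreover, $G_8$ contains a path of length at most $d+r-8$ from $w(x)$ to $H_8$.
\end{claim}

\begin{proof}
An ancestor $u$ of $x$ in $H_8$ satisfies $r-7\le\dist(x,u)\le r-\lambda(u)$, so $\lambda(u)\le7$. Hence $w(x)\notin V(H_8)$, and by Claim~\ref{clm:layers}(2) the branch of $H_8$ containing $x$ is not active. Thus $x$ lies in some $U\in\UU_j$. The top $v$ of $U$ is an ancestor of $x$ in $H_8$, so $1\le j\le\lambda(v)\le7$, and $w(x)$ lies in $U$.

By the assumption on the radius, some vertex $m$ has $\dist(v,m)\ge r+21$. It is not in $U$, since all vertices of $U$ are within distance $r$ of $v$. Let $Q$ be a shortest $x$--$m$ path. By Claim~\ref{clm:layers}(3), $Q$ meets $H_8$ before it leaves $U$. Let $Q'$ be its segment from $x$ to its first vertex in $H_8$. If a vertex $y$ of $Q'$ had $\lambda(y)\le7$, then $\dist(v,y)\le6$, and hence
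\[
d\ge\dist(x,y)+\dist(y,m)\ge\dist(x,v)+\dist(v,m)-12\ge(r-7)+(r+21)-12=2r+2,
\]
which is false. So $Q'$ lies in $G_8$. The $F$-path from $w(x)$ to $x$, followed by $Q'$, is a walk in $G_8$ of length at most $r-8+d$.
\end{proof}

In $G_8$, fix a forest of shortest paths from $V(H_8)\cap V(G_8)$ to all vertices reachable from this set. For each deep vertex $x$, follow this forest from $H_8$ to $w(x)$, and then follow $F$ from $w(x)$ to its nearest ancestor $u$ in $H_8$. Direct the resulting walk in this order. All its edges have an end outside $H_8$. The first parts of these walks lie in $G_8$ and agree with each other. The second parts use no edge of $G_8$ and also agree with each other. So adding all these walks to $H_8$ gives a core $H$, and every vertex is within distance $r-8$ of $H$.

Each added walk has length at most $(d+r-8)+7\le3r$. Its end $u$ lies in the same member of $\UU_1\cup\cdots\cup\UU_7$ as $w(x)$, and so reaches $H_0$ within $7+b_6$ steps by Claim~\ref{clm:layers}(3). Since $3r+7+b_6\le b_8$, every vertex of $H$ reaches $H_0$ within $b_8$ steps. It is reached from $H_0$ within $2r+3r$ steps. By Lemma~\ref{lem:radius},
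\[
\odiam(G)\le b_8+5d+5r+2(r-8)(r-7)=2r^2-9r+5d+56\le g(d)-r+56 .\qedhere
\]
\end{proof}

\section{A central set in graphs of small radius}\label{sec:small}

In this section and the next, $G$ has radius at most $r+20$. We first identify vertices that may be ignored in Lemma~\ref{lem:radius} at the cost of an additive constant (Lemma~\ref{lem:finish}). We then find a set of simple structure that is close to all other vertices (Lemma~\ref{lem:center}).

Fix a vertex $o$ of least eccentricity and a shortest-path tree $T$ rooted at $o$. The \emph{level} of a vertex $x$ is $\ell(x)=\dist(o,x)\le r+20$. Put
\[
h=r+41 .
\]
A vertex of level at most $21$ is joined to every vertex by a path in $T$ of length at most $h$.

A vertex $x$ is \emph{exposed} by an edge $e$ if at least one of the following holds.
\begin{itemize}
\item[(E1)] Both ends of $e$ are within distance $r-6$ of $x$.
\item[(E2)] For some vertex $y$ with $\dist(x,y)\le r-6$, both ends of $e$ are within distance $\ell(y)-25$ of $y$.
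\end{itemize}
A vertex is exposed by a set $X\subseteq V(G)$ if it is exposed by an edge of $\cut(X)$.

\begin{lemma}\label{lem:finish}
Let $H$ be a core containing a vertex of level at most $21$, let $X_1,X_2,X_3$ be $h$-admissible for $H$, and let $s\in\{r-2,r-1,r\}$. If every vertex is within distance $s$ of $H$ or is exposed by some $X_i$, then
\[
\odiam(G)\le\diam(H)+2s(s+1)+712 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} to $X_1$, $X_2$ and $X_3$ in turn. The resulting core $H'$ contains an end of every edge of the three cuts. Define
\[
\psi(y)=\ell(y)-\dist(y,H'),\qquad Y=\{y:\psi(y)\ge25\}.
\]
Every vertex of $Y$ is within distance $(r+20)-25=r-5$ of $H'$.

We check that $Y$ is $h$-admissible for $H'$. Along a shortest path towards $H'$, the value of $\psi$ never decreases. So such a path from a vertex of $Y$ stays in $Y$. Along a path of $T$ towards $o$, the value of $\psi$ never increases. So such a path from a vertex outside $Y$ avoids $Y$. We can continue it in $T$ from $o$ to a vertex of $H$ of level at most $21$, still avoiding $Y$, because all vertices of $Y$ have level at least $25$. The whole walk has length at most $h$.

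Apply Lemma~\ref{lem:cut} to $Y$, obtaining a core $H''$ with $\diam(H'')\le\diam(H)+16h$. We claim that $\dist(x,H'')\le s-4$ for every vertex $x$. If $\dist(x,H)\le s$, this follows from the four applications of Lemma~\ref{lem:cut}. Otherwise $x$ is exposed by an edge with an end in $H'$, and it suffices to show that $\dist(x,H'')\le r-6$. This is immediate under (E1). Under (E2), the vertex $y$ belongs to $Y$. If $x\notin Y$, then a shortest $x$--$y$ path contains an edge of $\cut(Y)$, and hence a vertex of $H''$. If $x\in Y$, then $\dist(x,H')\le r-5$, and so $\dist(x,H'')\le r-6$.

Lemma~\ref{lem:radius} now gives
\[
\odiam(G)\le\diam(H)+16h+2(s-4)(s-3)=\diam(H)+2s(s+1)+16(h-s)+24 .
\]
Since $h-s\le43$, the bound follows.
\end{proof}

Let $G'$ be the spanning subgraph of $G$ consisting of $T$ and all edges whose two ends have level at most $38$. An edge of $G$ outside $G'$ is \emph{remote}. Both ends of a remote edge have level at least $38$.

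If $x$ is within distance $r$ of an end $p$ of a remote edge $e$, then $x$ is exposed by $e$. To see this, choose $y$ on a shortest $x$--$p$ path with $\dist(x,y)\le r-6$ and $\dist(y,p)\le6$. Then $\ell(y)\ge32$, and both ends of $e$ are within distance $7\le\ell(y)-25$ of $y$.

\begin{lemma}\label{lem:center}
There are a vertex $z$ of level at most $20$, sets $Z,X_1,X_2\subseteq V(G)$ and an integer $s$ with the following properties.

(1) Either $Z=\{z\}$ and $s=r$, or $Z$ is the vertex set of a block of $G'$, consisting of $z$ and some of its descendants in $T$, and $s=d-r-1$.

(2) The sets $X_1$ and $X_2$ are $h$-admissible for every core containing $Z$.

(3) Every vertex is within distance $s$ of $Z$ or is exposed by $X_1$ or $X_2$.
\end{lemma}

\begin{proof}
For a proper subset $A$ of $V(G)$, let $N'(A)$ be the set of vertices outside $A$ that are adjacent to $A$ in $G'$. Let $\partial A$ be the set of vertices of $A$ incident with a remote edge of $\cut(A)$. Define
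\[
\mu(A)=\max_{x\in A}\dist\bigl(x,N'(A)\cup\partial A\bigr),\qquad\mu(\emptyset)=0 .
\]

\begin{claim}\label{clm:sum}
Let $A$ and $B$ be disjoint nonempty sets with no edge of $G'$ between them. Then $\mu(A)+\mu(B)\le d$, and the inequality is strict if $N'(A)\cap N'(B)=\emptyset$.
\end{claim}

\begin{proof}
Let $x_0x_1\cdots x_n$ be a shortest path of $G$ from a vertex attaining $\mu(A)$ to a vertex attaining $\mu(B)$. Let $i$ be least with $x_{i+1}\notin A$, and let $j$ be largest with $x_{j-1}\notin B$. Then $i<j$. If the edge $x_ix_{i+1}$ is remote, then $\mu(A)\le i$. Otherwise $x_{i+1}\in N'(A)$ and $\mu(A)\le i+1$. Likewise, $\mu(B)\le n-j$ if $x_{j-1}x_j$ is remote, and otherwise $x_{j-1}\in N'(B)$ and $\mu(B)\le n-j+1$.

If $j=i+1$, the edge $x_ix_j$ is remote, and $\mu(A)+\mu(B)\le n-1$. If $j\ge i+2$, then $\mu(A)+\mu(B)\le n$, with equality only if $x_{i+1}=x_{j-1}\in N'(A)\cap N'(B)$. Since $n\le d$, the claim follows.
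\end{proof}

For a vertex $v$, let $D(v)$ be the union of the components of $G'-v$ that do not contain $o$. All vertices of $D(v)$ are descendants of $v$ in $T$, so $\mu(D(v))\le r+20-\ell(v)$. Choose $z$ of largest level such that $z=o$ or $\mu(D(z))\ge d-r$. Then $\ell(z)\le20$. If $z\ne o$, then by Claim~\ref{clm:sum} the component of $G'-z$ containing $o$ has $\mu\le r$.

\begin{claim}\label{clm:pieces}
There are $Z$ and $s$ as in (1), and a partition of $V(G)\setminus Z$ into sets $B_1,\ldots,B_n$, such that each $B_i$ is a union of components of $G'-Z$ and $\mu(B_i)\le s$. If $Z\ne\{z\}$, the sets $N'(B_i)$ are pairwise disjoint.
\end{claim}

\begin{proof}
If every component of $G'-z$ has $\mu\le r$, take $Z=\{z\}$ and $s=r$, and let the $B_i$ be these components.

Otherwise some component $C\subseteq D(z)$ has $\mu(C)\ge r+1$. As $C$ is connected, all edges of $G'$ between $z$ and $C$ lie in one block of $G'$. Let $Z\subseteq C\cup\{z\}$ be its vertex set, and let $s=d-r-1$. Each component of $G'-Z$ is adjacent in $G'$ to exactly one vertex of $Z$. For $v\in Z$, let $B_v$ be the union of those adjacent to $v$, so that $N'(B_v)\subseteq\{v\}$. We have $B_z=V(G)\setminus(C\cup\{z\})$, and so $\mu(B_z)\le s$ by Claim~\ref{clm:sum}. For $v\in Z\setminus\{z\}$ we have $B_v=D(v)$ and $\ell(v)>\ell(z)$, and so $\mu(B_v)\le s$ by the choice of $z$. The nonempty sets $B_v$ form the required partition.
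\end{proof}

We merge the sets $B_i$ into three sets $A_1,A_2,A_3$, possibly empty, each with $\mu\le s$. If $\mu(V(G)\setminus Z)\le s$, one set is enough. Otherwise let $j$ be least with $\mu(B_1\cup\cdots\cup B_j)\ge s+1$, and put
\[
A_1=B_1\cup\cdots\cup B_{j-1},\qquad A_2=B_j,\qquad A_3=B_{j+1}\cup\cdots\cup B_n .
\]
Then $\mu(A_1)\le s$ and $\mu(A_2)\le s$. If $Z=\{z\}$, Claim~\ref{clm:sum} gives $\mu(A_3)\le d-r-1\le s$. If $Z\ne\{z\}$, its strict form gives $\mu(A_3)\le d-1-(s+1)=r-1\le s$.

Let $X_1=A_1\cup A_2$ and $X_2=A_1\cup A_3$. Both are unions of components of $G'-Z$. The path in $T$ from a vertex outside $Z$ to $z$ has length at most $h$, and it stays in one such component until it meets $Z$. This proves (2).

For (3), let $x\in A_i$ have distance more than $s$ from $Z$. Since $N'(A_i)\subseteq Z$, the vertex $x$ is within distance $s\le r$ of $\partial A_i$. So it is exposed by a remote edge of $\cut(A_i)$. Every edge joining two of the four sets $Z,A_1,A_2,A_3$ belongs to $\cut(X_1)\cup\cut(X_2)$, and (3) follows.
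\end{proof}

\section{A core built from a distant vertex}\label{sec:distant}

We keep the assumption and the notation of Section~\ref{sec:small}. If a vertex $m$ has distance more than $d-r$ from $z$, then each vertex at distance $r$ from $z$ has a shortest path to $m$ that avoids $z$. The next lemma uses these paths to put all neighbors of $z$ that matter on directed cycles through a single arc. It is needed for the two tight cases of the main proof.

\begin{lemma}\label{lem:distant}
Let $c$ and $z$ be adjacent vertices of level at most $21$. Suppose that some vertex $m$ satisfies $\dist(m,z)>d-r$ and $\dist(m,c)\le\dist(m,z)$. Then there are a core $H$, a set $W$ of neighbors of $z$, and a set $X_3$ that is $h$-admissible for $H$, with the following properties.

(1) $H$ contains all neighbors of $c$, an arc $(c,z)$, and an arc $(z,a)$ for every $a\in W\setminus\{c\}$.

(2) Every vertex of $H$ lies on a closed directed walk through $c$ of length at most $5r/2+135$.

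(3) Every vertex at distance exactly $r$ from $z$ is within distance $r-1$ of $W$ or is exposed by $X_3$.
\end{lemma}

\begin{proof}
Put $L=\lfloor3r/2\rfloor+50$, so that $L\ge h$ and $2L\ge3r+99$. Let $W$ be the set of neighbors of $z$ joined to $m$ by a path of length at most $L$ in $G-z$. Fix a shortest-path tree of $G$ rooted at $z$, and regard it as a $\{z\}$-forest. Let $X_3$ be the union of its branches with tops in $W$. Since $z$ has eccentricity at most $h$, the set $X_3$ is $h$-admissible for every core containing $z$.

We first prove (3). Let $\dist(x,z)=r$. If $x\in X_3$, then $x$ is within distance $r-1$ of $W$, so assume that $x\notin X_3$. A shortest $x$--$m$ path $Q$ avoids $z$, because $\dist(x,z)+\dist(z,m)>d$. For a vertex $y$ of $Q$, the top of its branch is joined to $m$ in $G-z$ by a walk of length $\dist(z,y)-1+\dist(y,m)$. Hence
\begin{equation}\label{eq:outside}
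\dist(z,y)+\dist(y,m)\ge L+2\qquad(y\in V(Q)\setminus X_3).
\end{equation}
In particular, every vertex of $Q$ within distance $L-h$ of $m$ lies in $X_3$.

If $Q$ enters $X_3$ within its first $r-6$ edges, then (E1) holds. Otherwise let $y$ be the vertex of $Q$ at distance $r-6$ from $x$. Then $y\notin X_3$ and $\dist(y,m)\le d-r+6\le r+7$. By~\eqref{eq:outside}, $\ell(y)\ge\dist(z,y)-21\ge L-r-26$. The number of steps after $y$ at which $Q$ enters $X_3$ is at most
\[
(r+7)-(L-h)=2r+48-L\le L-r-51\le\ell(y)-25 .
\]
So (E2) holds for an edge of $\cut(X_3)$. This proves (3).

We now construct $H$. Let $P$ be a shortest $m$--$c$ path, and let $n$ be its length. The hypotheses show that $P$ avoids $z$ and that $r\le n\le h$. Fix a shortest-path tree, rooted at $m$, of the component of $G-z$ containing $m$. For each $a\in W\setminus\{c\}$, form a directed cycle $C_a$ as follows. Start with $(c,z)$ and $(z,a)$, follow this tree from $a$ towards $m$ up to the first vertex on $P$, and then follow $P$ to $c$. The cycle has length at most $L+n+2$. The cycles agree on common edges, since each tree edge used before reaching $P$ has an end outside $P$ and points towards $m$, while each used edge of $P$ points towards $c$. Let $H_1$ be the core consisting of $c$ and all these cycles.

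Put $S^-=V(H_1)\cap V(P)$ and $S^+=(V(H_1)\setminus V(P))\cup\{c\}$. Then
\begin{equation}\label{eq:potential}
\dist_{H_1}(q,c)=\dist(q,c)\quad(q\in S^-),\qquad
\dist_{H_1}(c,p)\le L-n+2+\dist(c,p)\quad(p\in S^+).
\end{equation}
The first statement holds because $P$ is a shortest path. The second is clear for $p\in\{c,z\}$. Any other $p\in S^+$ lies on the tree part of some $C_a$. It then satisfies $\dist_{H_1}(c,p)\le2+L-\dist(p,m)$, and $\dist(p,m)\ge n-\dist(c,p)$.

Take a shortest-path tree of $G$ rooted at $c$, and delete the edge joining each vertex of $V(H_1)\setminus\{c\}$ to its parent. This gives an $H_1$-forest in which a vertex with root $p$ has depth at most $h-\dist(c,p)$. Each neighbor of $c$ outside $H_1$ is the top of a branch with root $c$. Lemma~\ref{lem:ears} therefore extends $H_1$ to a core $H$ containing all neighbors of $c$. An added ear from $p\in S^+$ to $q\in S^-$ has length at most $2h+1-\dist(c,p)-\dist(c,q)$. By~\eqref{eq:potential}, it lies on a closed directed walk through $c$ of length at most
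\[
L-n+2h+3\le L+r+85\le\frac{5r}{2}+135 .
\]
As $n\le h$, the cycles $C_a$ also have length at most $L-n+2h+3$. This proves (2).

If $W\setminus\{c\}$ is nonempty, (1) holds by construction. Otherwise $H_1$ is the single vertex $c$, and $H$ contains an edge between $c$ and $z$ as a stem. Reversing all arcs of $H$ if necessary gives (1) and preserves (2).
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:stability}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By Lemma~\ref{lem:large}, we may assume that $G$ has radius at most $r+20$. Take $z$, $Z$, $s$, $X_1$ and $X_2$ from Lemma~\ref{lem:center}. The set $Z$ is a single vertex, the pair of ends of a bridge of $G'$, or the vertex set of a bridgeless block of $G'$. In each case we find a core containing $Z$ and apply Lemma~\ref{lem:finish}. In Cases 1--3 we take $X_3=X_1$.

\medskip
\noindent\emph{Case 1: $Z$ is the vertex set of a bridgeless block of $G'$.}
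Every edge of $G'$ with an end of level more than $38$ is a bridge of $G'$, so all vertices of $Z$ have level at most $38$. The path in $T$ from $z$ to any other vertex of $Z$ lies in the block and has length at most $38$. Lemma~\ref{lem:radius}, applied to the block and the core $\{z\}$, gives a core with vertex set $Z$ and directed diameter at most $2\cdot38\cdot39=2964$. Here $s=d-r-1$, so $2s(s+1)\le g(d)-2r$. Since $r\ge2000$,
\[
\odiam(G)\le2964+g(d)-2r+712\le g(d)-r+1676 .
\]

\noindent\emph{Case 2: $d$ is odd and $Z=\{z\}$.}
Here $s=r$, and the core $\{z\}$ gives $\odiam(G)\le2r(r+1)+712=g(d)-2r+710$.

\medskip
\noindent\emph{Case 3: $d$ is even and $Z$ consists of the ends of a bridge of $G'$.}
This edge belongs to $T$ and is not a bridge of $G$. So it lies on a fundamental cycle of $T$ in $G$, which has length at most $2r+41$. Orient this cycle cyclically and use it as the core. As $s=r-1$, we obtain
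\[
\odiam(G)\le2r+40+2(r-1)r+712=g(d)-2r+752 .
\]

\noindent\emph{Case 4: $d$ is odd and $Z$ consists of the ends of a bridge of $G'$.}
Here $s=r$, and both vertices of $Z$ have level at most $21$. The bridge lies in no triangle of $G$, since such a triangle would be contained in $G'$. As $G$ is not centered and every eccentricity is at least $r+1$, some vertex $m$ has distance at least $r+2>d-r$ from a vertex of $Z$. Rename the vertices of $Z$ as $c$ and $z$ so that $\dist(m,c)\le\dist(m,z)$, and take $H$, $W$ and $X_3$ from Lemma~\ref{lem:distant}. Then $Z\cup W\subseteq V(H)$ and $\diam(H)\le5r+270$.

Let $x$ be exposed by none of $X_1,X_2,X_3$. It is within distance $r$ of $c$ or of $z$. If $\dist(x,c)\le r$, then $\dist(x,H)\le r-1$, because $H$ contains all neighbors of $c$. If $\dist(x,z)\le r$, then $x$ is within distance $r-1$ of $W\cup\{z\}$ by Lemma~\ref{lem:distant}(3). So Lemma~\ref{lem:finish} applies with $r-1$ in place of $s$, and
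\[
\odiam(G)\le5r+270+2(r-1)r+712=g(d)-r+980 .
\]

\noindent\emph{Case 5: $d$ is even and $Z=\{z\}$.}
Here $s=r$. As $G$ is not centered, some vertex $m$ has $\dist(m,z)>r=d-r$. Let $c$ be the neighbor of $z$ on a shortest $z$--$m$ path, and take $H$, $W$ and $X_3$ from Lemma~\ref{lem:distant}. A vertex exposed by none of $X_1,X_2,X_3$ is within distance $r$ of $z$, and hence within distance $r-1$ of $W\cup\{z\}$.

Apply Lemma~\ref{lem:directed} to $H$ with $S^+=W\cup\{z\}$ and $S^-=V(H)$. The resulting core $H'$ contains all neighbors of $S^+$, so every such vertex is within distance $r-2$ of $H'$. Put $\Lambda=5r/2+135$. Every vertex of $H'$ reaches $c$ within $2h+\Lambda$ steps. By Lemma~\ref{lem:distant}(1), every vertex of $S^+$ is reached from $c$ within two steps. So every vertex of $H'$ is reached from $c$ within $\max\{\Lambda,2h+2\}=\Lambda$ steps. Thus $\diam(H')\le2\Lambda+2h=7r+352$. Lemma~\ref{lem:finish}, with $r-2$ in place of $s$, gives
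\[
\odiam(G)\le7r+352+2(r-2)(r-1)+712=g(d)-r+1068 .
\]

In every case $\odiam(G)\le g(d)-r+1700$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is centered, then $\odiam(G)\le g(d)$ by Lemma~\ref{lem:centered}. Otherwise $\odiam(G)<g(d)$ by Theorem~\ref{thm:stability}, since $r\ge2000$. The lower bound in~\eqref{eq:known} now gives $f(d)=g(d)$.
\end{proof}

\end{document}
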